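# On the Capacity of Gaussian Channels with Memory, Cyclostationary Interference and Drifting Clocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing capacity results for channels with sampled cyclostationary Gaussian interference assume ideal clocks whose phases the transmitter knows. We remove both assumptions. Our model has memory, any number of uncoordinated interferers and carrier oscillators, and phases that perform random walks of step size $\sigma$, unknown to both terminals. We determine the limit $C_0$ of the capacity as $\sigma\to0$. It is continuous in the sampling rate, and in the high-power regime studied previously it lies strictly below the ideal-clock capacity unless the sampled interference is stationary. We then prove that the capacity is $C_0-\kappa\sigma+o(\sigma)$, where $\kappa$ is given by a second waterfilling problem, posed over the fluctuations of the codeword's empirical correlations. This holds whenever no band of frequencies lies exactly at the water level, and explicit two-sided bounds hold without that condition. We also find the best rate of Gaussian inputs to the same order, and show that they are in general strictly suboptimal.

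## I. Introduction

We study the largest reliable rate of a link whose main impairment is other communications signals. The correlation of such a signal repeats with its symbol clock. The noise seen after sampling therefore depends on how that clock runs relative to the receiver's.

For ideal clocks with commensurate periods, capacity was found in [3]. Incommensurate periods were treated in [2] for memoryless noise, and by Dabora and Abakasanga [1] for noise with memory. The latter obtained a multi-letter expression and, under diagonal dominance and high power, a limit inferior of commensurate capacities, attained by Gaussian inputs. They observed that capacity is very sensitive to the sampling ratio, and proposed the incommensurate value as the practical one. A source coding counterpart appears in [4].

These capacity results let the transmitter waterfill against the exact phase of the interferer, and [1] leaves two questions open. Its first footnote points out that a complete model must include the fluctuations of the clocks. The last comment of its Section V explains that its scheme cannot handle several uncoordinated interferers.

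Fluctuations change the nature of the problem. The phase of a free-running oscillator performs a random walk [5], and when this walk is hidden the channel is a non-Gaussian mixture with infinite memory. Even for the scalar Wiener phase noise channel, the available results are high-power asymptotics [6], a constant-gap characterization [7], and bounds such as the Kalman filtering bound of [8]. The information cost of a static unknown parameter [9], or of a rarely jumping one [10], is known for a fixed source law. For capacity one must also optimize the input, and we show that this changes the leading correction.

***Main Contributions:*** We characterize capacity to first order in the drift, at fixed power, for a model that contains both sampled interference and multi-antenna Wiener phase noise.

1. We find the zero-drift limit $C_0$ at every power (Theorem 1). It has no jumps at rational sampling ratios. The ideal-clock capacity of [1] exceeds it by an amount that we bound from below explicitly (Corollary 1).
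2. We find the exact first-order loss $\kappa\sigma$, with a converse over all inputs (Theorem 2).
3. We show that the best Gaussian input in general loses strictly more, and construct an input that attains $\kappa$.

The local analysis is in the spirit of Le Cam's asymptotic normality [12]. The optimal input reduces the data-dependent "self-noise" of blind phase tracking, which is classically combated by receiver prefiltering [11]. To our knowledge, its role in capacity and the resulting formula are new.

***Organization:*** Section II gives preliminaries and Section III the model. Section IV characterizes the zero-drift limit, and Section V the first-order loss. Section VI gives examples and Section VII concludes. The theorems are proved in the appendices.

## II. Preliminaries

### A. Notations

Logarithms are natural. We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms, and $\operatorname{sym}M=(M+M^T)/2$. On a Hilbert space, $v\otimes v'$ is the operator $M\mapsto\langle v',M\rangle v$, and HS means Hilbert–Schmidt. The letter $c$ denotes constants that do not depend on the blocklength or on $\sigma$.

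### B. Almost Periodic Matrix Sequences

Fix $b,d\ge1$ and $\alpha\in\mathbb R^d$. Consider sequences $M=(M_n)$ of real $bn\times bn$ matrices with $\sup_n\|M_n\|<\infty$, and put $\|M\|_2^2=\limsup n^{-1}\|M_n\|_F^2$.

Call $M$ *elementary* if its $b\times b$ block $(i,j)$ is $f_{j-i}(i\alpha,i/n)$, where the $f_l$ are continuous on $(\mathbb R^d/\mathbb Z^d)\times[0,1]$ and finitely many are nonzero. Let $\tilde{\mathcal A}$ consist of the sequences that are $\|\cdot\|_2$-limits of elementary ones. Define $\mathcal A$ likewise, with $f_l$ independent of its second argument.

As for Toeplitz matrices [13], a product of elementary sequences is elementary up to a sequence of seminorm zero. Both classes are therefore closed under sums, products and transposition, and under continuous functions of symmetric elements. By Weyl's equidistribution theorem, the normalized trace
$$\tau(M)=\lim_n n^{-1}\operatorname{tr}M_n$$
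exists.

Let $\mathcal M$ be the separable Hilbert completion of $\mathcal A$ under $\langle M,N\rangle=\tau(M^TN)$, and let $\mathcal H$ be its symmetric part. Elements of $\mathcal A$ act boundedly on $\mathcal M$ from both sides. The completion of $\tilde{\mathcal A}$ is $L^2([0,1];\mathcal M)$. Here $wM$ denotes $M$ with block row $i$ multiplied by $w(i/n)$.

A sequence is *stationary* if it is block Toeplitz with a bounded measurable spectrum $M(f)$. Stationary sequences belong to $\mathcal A$ and multiply as their spectra do.

### C. Relative Entropy

We use three standard facts; see [14, Sec. 1.4] for the first two.

**(F1)** $\mathbb E_P g\le D(P\|Q)+\log\mathbb E_Qe^{g}$.

**(F2)** On a Polish space, $D$ is jointly lower semicontinuous under weak convergence. Hence mutual information is lower semicontinuous too.

**(F3)** Let $\mathbf R$ be a positive, bounded and boundedly invertible operator on a separable Hilbert space. Let $\mathcal N(0,\mathbf R)$ be the law of the centered Gaussian random linear functional with covariance $\mathbf R$. If a random linear functional has finite divergence from $\mathcal N(0,\mathbf R)$, then its second-moment operator is $\mathbf R+\Delta$ with $\Delta$ HS, and the divergence is at least
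$$\Phi(\Delta)=\tfrac12\operatorname{tr}\big[\hat\Delta-\log(I+\hat\Delta)\big],\qquad \hat\Delta=\mathbf R^{-1/2}\Delta\mathbf R^{-1/2}.$$
Equality holds for centered Gaussian functionals. The function $\Phi$ is HS-continuous on each set $\{\mathbf R+\Delta\succeq\varepsilon I\}$, $\varepsilon>0$. If $\mathbf R$ is block diagonal, $\Phi(\Delta)$ is at least the sum of its values on the diagonal blocks of $\Delta$.

Fact (F3) follows from Gaussian maximum entropy and Fischer's inequality on increasing finite-dimensional subspaces.

## III. Model and Problem Formulation

### A. Problem Formulation

The phases of $d$ oscillators at sample $i\ge0$ are
$$\theta_i=\phi+i\alpha+\delta_i,\qquad \delta_i=\sigma(\xi_1+\dots+\xi_i).$$
Here $\phi$ is uniform on $[0,1)^d$. The $\xi_i$ are i.i.d. and independent of $\phi$, with a density, zero mean, covariance $\Gamma$ and finite moments of all orders. The channel is
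$$Y_i=H(\theta_i)(X_i+W_i)\in\mathbb R^b. \tag{1}$$
Given $\Theta=(\theta_i)$, the noise is centered Gaussian with covariance matrix $K_\Theta$, whose block $(i,j)$ is $\rho_{j-i}(\theta_i,\theta_j)$.

*Assumption 1:* $H$ is invertible, $\mathbb Z^d$-periodic and $C^3$. The $\rho_l$ are $C^3$ with bounded derivatives, vanish for $|l|>m$, and satisfy $\rho_l(s+z,t+z)=\rho_l(s,t)$ for $z\in\mathbb Z^d$.

*Assumption 2:* There are $0<\nu_-\le\nu_+$ such that $\nu_-I\preceq K_\Theta\preceq\nu_+I$ almost surely, for all small $\sigma\ge0$.

*Assumption 3:* The terminals know the model but not $\Theta$, and the input is independent of $(\Theta,W)$.

A codeword $x$ of length $r$ must satisfy $|x|^2\le brP$, where $P>0$. For $\sigma>0$, let $C(\sigma)$ be the capacity per sample under the average error criterion. Appendix A shows that
$$C(\sigma)=\sup\big\{r^{-1}I(X;Y):\ r\ge1,\ X\in\mathbb R^{br},\ \mathbb E|X|^2\le brP\big\}. \tag{2}$$
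Let $C_G(\sigma)$ be the same supremum over Gaussian $X$ of arbitrary mean and covariance.

### B. Example Scenarios

*Uncoordinated interferers.* Take $b=1$ and $H=1$, and let interferer $a$ have correlation function $r_a(s,t)$, with time measured in its own symbol periods. Then $\alpha_a$ is the sampling interval divided by that period. With thermal noise of variance $N_0$,
$$\rho_l(s,t)=\sum_{a=1}^d r_a(s_a,t_a)+N_0\mathbf 1\{l=0\},\qquad |l|\le m.$$
Assumptions 1 and 2 hold if the $r_a$ are $C^3$ with finite correlation length, the $\xi_i$ are bounded, and $N_0>0$. For $d=1$, the diagonal dominance condition of [1] can replace $N_0>0$, and $\sigma=0$ is then the channel of [1]. Our smoothness assumption is stronger than the continuity assumed there.

*Carrier phase noise.* Let $H(\theta)$ be a fixed invertible matrix multiplied on both sides by phase rotations, and let $H(\theta_i)W_i$ be white. This is the square multi-antenna Wiener phase noise channel, with common or separate oscillators.

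### C. The Initial Channel State

For $\sigma>0$, the phase modulo $\mathbb Z^d$ converges to the uniform law in total variation, uniformly in $\phi$. Capacity is therefore unchanged if $\phi$ is revealed to both terminals, or if reliability is required for every $\phi$, as in [1].

Indeed, the transmitter can idle while the phase mixes. Conversely, any fixed number of initial outputs adds only $O(\log r)$ nats about the message, and the later outputs have an almost stationary channel law.

## IV. Capacity Characterization as the Drift Vanishes

Let $K=K_\phi\in\mathcal A$ be the noise covariance with $\delta=0$. In expressions that depend only on $\phi$, the symbol $\mathbb E$ averages over $\phi$.

**Theorem 1.** *For every $P>0$,*
$$\lim_{\sigma\to0}C(\sigma)=C_0:=\max_S\ \tfrac12\,\mathbb E\,\tau\big(\log(S+K)-\log K\big), \tag{3}$$
*where $S\succeq0$ is stationary and $\tau(S)\le bP$. The maximizer is unique, and satisfies $\tau(S)=bP$ and $\|S(f)-PI\|\le\nu_+-\nu_-$. With $R=S+K$, there is $\lambda>0$ such that*
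$$\Lambda:=\lambda I-\mathbb E R^{-1}\ \text{ is stationary},\qquad \Lambda\succeq0,\qquad \Lambda S=0. \tag{4}$$
*Moreover, $C_0$ is continuous in $\alpha$ on any set where Assumption 2 holds with common constants.*

*Proof:* See Appendix A. ∎

From now on $S$ denotes this maximizer.

**Comment 1** (Interpretation). Formula (3) has the familiar form of a fading capacity with state information at the receiver only [15]. The receiver can track a slow phase, but the transmitter cannot predict it. Condition (4) is the waterfilling rule, and $\Lambda(f)$ is the marginal loss from moving power to an unused frequency.

Now let $b=1$, $H=1$ and $P>\nu_+-\nu_-$. Waterfilling with ideal clocks and known phase gives
$$C_{\rm ideal}=\tfrac12\log\mu-\tfrac12\mathbb E\tau(\log K),\qquad \mu=P+\mathbb E\tau(K).$$
For $d=1$ and irrational $\alpha$, the traces do not depend on $\phi$, and this is the capacity of [1, Thm. 1].

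**Corollary 1.** *In this setting,*
$$C_{\rm ideal}-C_0\ \ge\ \frac{\sum_l\operatorname{Var}\rho_l(\phi,\phi+l\alpha)}{4(P+2\nu_+)^2}.$$
*The right side is positive unless the ideally sampled noise is stationary with a law independent of $\phi$.*

*Proof:* Since $\mathbb E\tau(R)=\mu$, the difference equals $\frac12\mathbb E\tau\big(R/\mu-I-\log(R/\mu)\big)$. Both $\mu$ and $\|R\|$ are at most $P+2\nu_+$. Taylor's theorem therefore bounds the difference below by $\mathbb E\|R-\mu I\|_2^2/\big(4(P+2\nu_+)^2\big)$. As $S-\mu I$ does not depend on $\phi$, the numerator is at least $\mathbb E\|K-\mathbb EK\|_2^2$, which is the stated sum. ∎

## V. Capacity Characterization to First Order in the Drift

Let $\partial_a$ be the derivative in $\phi$ along column $a$ of $\Gamma^{1/2}$. Regard $H$ as the block diagonal sequence with blocks $H(\phi+i\alpha)$, and put
$$A_a=H^{-1}\partial_aH,\qquad \dot K_a=\partial_aK+A_aK+KA_a^T,\qquad \dot R_a=\dot K_a+A_aS+SA_a^T.$$
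The Fisher information rates about the phases, with and without knowledge of the codeword, are the $d\times d$ matrices
$$(J_c)_{aa'}=\tau(A_a^TK^{-1}A_{a'}S)+\tfrac12\tau(K^{-1}\dot K_aK^{-1}\dot K_{a'}),\qquad (J_y)_{aa'}=\tfrac12\tau(R^{-1}\dot R_aR^{-1}\dot R_{a'}).$$
Let $j_c=\mathbb E\operatorname{tr}J_c^{1/2}$ and $j_y=\mathbb E\operatorname{tr}J_y^{1/2}$.

On $\mathcal H$ define the operators
$$\mathbf SM=2SMS,\qquad \mathbf RM=2RMR,\qquad \mathbf V=\sum_a\dot R_a\otimes\dot R_a.$$
The first two are the covariances of the fluctuations of the empirical correlations of a Gaussian input and of its output. Note that $\mathbf R-\mathbf S\succeq2\nu_-^2I$.

Call a symmetric operator $\Delta\succeq-\mathbf S$ *admissible* if it is a finite sum
$$\Delta=\sum_{j,l}\gamma_{jl}\,v_j\otimes v_l,\qquad v_j=B_jS+SB_j^T,\quad B_j\in\mathcal M.$$
Its cost is
$$\ell(\Delta)=\sum_{j,l}\gamma_{jl}[B_j,B_l],\qquad [B,B']:=\tau(\Lambda BSB'^T).$$
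From $\Lambda S=0$ we obtain
$$[B,B']=\langle\operatorname{sym}(\Lambda B),\,B'S+SB'^T\rangle,\qquad \mathbf S\operatorname{sym}(\Lambda B)=0. \tag{5}$$
Expanding in a $[\cdot,\cdot]$-orthonormal basis shows that $\ell(\Delta)$ depends only on $\Delta$ and is nonnegative. Finally, set
$$\Psi(t)=\frac12\sup_{\Delta\ {\rm admissible}}\Big\{\mathbb E\Big[\log\det\big(I+\mathbf R^{-1}(\Delta+t\mathbf V)\big)-\operatorname{tr}\mathbf R^{-1}\Delta\Big]-\ell(\Delta)\Big\}. \tag{6}$$
This is a concave maximization, in which $\Delta$ may not depend on $\phi$.

**Theorem 2.** *Fix $P>0$ and let*
$$\kappa=\frac{j_c}{2}-\frac1\pi\int_0^\infty\Psi(x^{-2})\,dx. \tag{7}$$
*The following hold as $\sigma\to0$.*

*(i) If $S(f)+\Lambda(f)$ is nonsingular for almost every $f$, then*
$$C(\sigma)=C_0-\kappa\sigma+o(\sigma).$$

*(ii) Without this condition,*
$$C_G(\sigma)=C_0-\tfrac12(j_c-j_y)\sigma+o(\sigma),$$
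$$C_0-\kappa\sigma+o(\sigma)\ \le\ C(\sigma)\ \le\ C_0-\big(\tfrac12j_c-\tfrac2\pi j_y\big)\sigma+o(\sigma),$$
*and $\frac12j_c-\frac2\pi j_y\le\kappa\le\frac12(j_c-j_y)$.*

*(iii) If $SR^{-1}\dot R_aR^{-1}S\ne0$ for some $a$ and $\phi$, then $\kappa<\frac12(j_c-j_y)$. Hence $C_G(\sigma)<C(\sigma)$ for all small $\sigma>0$.*

*(iv) If $S(f)$ is nonsingular almost everywhere and $j_c>0$, then $\kappa>0$.*

*Proof:* See Appendix B. ∎

**Comment 2** (The Condition in (i)). This is strict complementary slackness in (4). It allows unused frequencies, and fails only if a set of frequencies of positive measure lies exactly at the water level. It holds whenever $P>\nu_+-\nu_-$. For such $P$ and $H=1$, parts (iii) and (iv) both apply as soon as $K$ depends on $\phi$. When the condition fails, we prove only the bounds in (ii).

**Comment 3** (Why Gaussian Inputs Lose). We have
$$I(X;Y)=I(X;Y|\Theta)-I(\Theta;Y|X)+I(\Theta;Y).$$
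The middle term costs $\sigma j_c/2$ per sample. The last term returns what can be learned about the phases without knowing the codeword. Random fluctuations of the codeword's own correlations hinder this learning, and suppressing them costs output entropy. Problem (6) balances the two effects at each modulation frequency. By (ii), shaping increases the returned amount by a factor of at most $4/\pi$.

**Comment 4** (The Optimal Input). Start with a Gaussian block of length $n\gg1/\sigma$. Measure finitely many of its empirical cyclic correlations. Then apply a filter within $O(n^{-1/2})$ of the identity, whose coefficients depend on these measurements. The construction is given in (B.10).

## VI. Examples and Discussion

### A. Memoryless Interference

Let $b=d=1$, $H=1$, $m=0$ and $\Gamma=1$, with $\alpha$ irrational and noise variance $v(\phi)$. This is the model of [2] with drift added. Since $\mathbb E(PI+K)^{-1}$ is a multiple of $I$, we have $S=PI$ and $\Lambda=0$ at every power. Thus Theorem 2(i) applies, with
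$$C_0=\frac12\int_0^1\log\Big(1+\frac Pv\Big),\qquad j_c^2=\frac12\int_0^1\Big(\frac{v'}{v}\Big)^2,\qquad j_y^2=\frac12\int_0^1\Big(\frac{v'}{P+v}\Big)^2.$$

For $v=5+4\cos2\pi\phi$ and $P=4$, the ideal-clock capacity is $\frac12\log\frac94\approx0.405$, whereas $C_0=\frac12\log\frac{9+\sqrt{65}}8\approx0.379$. Gaussian inputs have slope approximately $1.056$. The optimal slope $\kappa$ is strictly smaller, and is at least $0.849$.

As $P\to0$, the ratio of $C_0$ to the ideal-clock capacity tends to $(\min v)\int_0^1v^{-1}$. This equals $1/3$ in the example, and can be arbitrarily small for other $v$.

### B. Wiener Phase Noise

Let $b=2$, $d=1$ and $K=I$, and let $H(\theta)$ be the rotation by $2\pi\theta$. Then $S=PI$, $\dot R=0$ and $J_c=8\pi^2\Gamma P$. If $\sigma_{\rm rad}$ is the standard deviation of a phase step in radians, Theorem 2 gives, at every fixed signal-to-noise ratio $P$,
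$$C=\log(1+P)-\sigma_{\rm rad}\sqrt{P/2}+o(\sigma_{\rm rad}).$$
This is the value suggested by linearized Kalman tracking; compare [8]. Gaussian inputs are first-order optimal here, because their output carries no information about the phase.

## VII. Conclusions

We characterized the capacity of Gaussian channels with memory and hidden drifting oscillators to first order in the drift. Arbitrarily slow drift removes the gain from waterfilling against the interferer's phase, along with the jumps of capacity at rational sampling ratios. The further loss is of the order of the square root of the drift variance, and minimizing it generally requires non-Gaussian inputs. Capacity at a fixed positive drift remains open, as does the exact slope when the condition of Theorem 2(i) fails.

## Appendix A: Proof of Theorem 1

We prove the statements about $C_0$, and then reduce capacity to a problem on one window. The limit in (3) follows from Theorem 2(ii), whose proof does not use that limit.

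### A. The Problem without Drift

For $n$ samples let $\mathsf C_n(S')=\frac12\mathbb E[\log\det(S'+K)-\log\det K]$. Let $S_n$ maximize it over $S'\succeq0$ with $\operatorname{tr}S'\le bnP$, and let $\mathsf C_n$ be the maximum. The Karush–Kuhn–Tucker conditions give
$$\Lambda_n=\lambda_nI-\mathbb E(S_n+K)^{-1}\succeq0,\qquad \Lambda_nS_n=0,\qquad \operatorname{tr}S_n=bnP. \tag{A.1}$$
Testing on the extreme eigenvectors of $S_n$ gives $(s_{\min}+\nu_+)^{-1}\le\lambda_n\le(s_{\max}+\nu_-)^{-1}$. Hence $\|S_n-PI\|\le\nu_+-\nu_-$.

*Cutting the noise.* Deleting the correlations across one time boundary changes the noise covariance by rank at most $2bm$, and keeps its spectrum in $[\nu_-,\nu_+]$. For every $S'\succeq0$, it therefore changes $\log\det(S'+K)$ by at most
$$c_0=2bm\log(\nu_+/\nu_-). \tag{A.2}$$
The same holds for $K_\Theta$. Every window starts at a uniform phase, so Fischer's inequality and concavity give $|\mathsf C_{rn}-r\mathsf C_n|\le c_0r$. Thus $\mathsf C_n/n$ has a limit $C_0$, and
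$$|\mathsf C_n-nC_0|\le c_0. \tag{A.3}$$
Each $\mathsf C_n$ is continuous in $\alpha$, so $C_0$ is continuous too.

*The maximizer.* Repeat $S_{n_0}$ along the block diagonal and average over the $n_0$ shifts. The result is a feasible stationary $S'$ with $\|S'-PI\|\le\nu_+-\nu_-$. By (A.2), (A.3) and concavity,
$$\liminf_n\mathsf C_n(S')/n\ge C_0-c/n_0.$$
Strong concavity of $\log\det$ on bounded sets and optimality of $S_n$ give
$$\|S_n-S'\|_F^2\le c\big(\mathsf C_n-\mathsf C_n(S')\big).$$

Letting $n_0\to\infty$, the spectra of the $S'$ form a bounded Cauchy sequence in $L^2$. Their limit $S$ agrees with $(S_n)$ in $\mathcal M$ and attains $C_0$ in (3). No feasible stationary sequence does better. The last inequality, applied to any other maximizer, proves uniqueness.

The multipliers $\lambda_n=\mathbb E\operatorname{tr}[(S_n+K)^{-1}S_n]/(bnP)$ converge to some $\lambda>0$, so $(\Lambda_n)\in\mathcal A$. A shift by one sample sends $R_\phi$ to $R_{\phi+\alpha}$, and therefore fixes $\Lambda$. Averages of shifts project $\mathcal M$ onto the closure of the stationary sequences. Hence $\Lambda$ is stationary, and (A.1) gives (4).

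### B. The Coding Theorem

Fano's inequality gives the converse in (2). For achievability, draw codewords as i.i.d. blocks from a given input law, and decode by thresholding the sum of the single-block information densities.

The phase walk mixes, and noise segments more than $m$ samples apart are independent given $\Theta$. The sequence of blocks is thus stationary and ergodic. For the transmitted codeword, the normalized sum converges to the single-block mutual information. For an independent codeword, the exponential of the sum has mean at most one. Markov's inequality and the union bound complete the argument.

If the mean power is below $P$, the law of large numbers handles the power constraint. Mean power equal to $P$ follows by mixing with the zero input and using concavity.

### C. Reduction to One Window

For a finite-power input on $n$ samples, put
$$\Omega_n(X)=I(X;Y|\phi)-\mathsf C_n-\tfrac{\lambda_n}2\big(\mathbb E|X|^2-bnP\big).$$

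**Lemma A.1.** *For all $n$ and all small $\sigma>0$,*
$$\sup_{\mathbb E|X|^2=bnP}\Omega_n(X)-c\log(2+\sigma n)\ \le\ n\big(C(\sigma)-C_0\big)\ \le\ \sup_X\Omega_n(X)+c\log(2+\sigma n).$$
*The same holds for $C_G$, with the suprema over Gaussian inputs.*

*Proof:* Repeating an input independently does not reduce its rate in (2). We may therefore consider $r\to\infty$ windows of length $n$. Let $X^j,Y^j,W^j$ belong to window $j$. Let $\phi_j$ be its initial phase modulo $\mathbb Z^d$, and $\delta^j$ its drift from that phase.

*Upper bounds on entropy.* Quantize $\phi_j$ to $q_j$ on a grid of mesh $1/\lceil\sqrt n\rceil$. Up to a fixed shift, $q_{j+1}-q_j$ is the reduction, modulo the grid size, of an integer vector with second moment at most $c(1+\sigma^2n^2)$. The sequence $(q_j)$ thus has entropy at most $cr\log(2+\sigma n)+O(\log n)$.

The Gaussian divergence formula, applied to two phases in one cell, gives
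$$I(\phi_j;Y^j|q_j,X^j,\delta^j)\le c\,(1+\mathbb E|X^j|^2/n).$$
Since $(X^j,\delta^j)$ is independent of $\phi_j$, this also bounds $I(\phi_j;Y^j|q_j)$ and $I(\phi_j;Y^j|q_j,X^j)$. Up to an error $cr\log(2+\sigma n)+O(\log n)$, we conclude that
$$h(Y)\le\sum_jh(Y^j|\phi_j),\qquad h(Y|X)\le\sum_jh(Y^j|X^j,\phi_j).$$

*Lower bounds on entropy.* In the chain rule, condition the $j$th term also on the earlier inputs, the earlier noise $W^{<j}$, and the phases $\theta_{\le jn}$. By the Markov property and (A.2),
$$I(W^j,\delta^j;W^{<j}|\theta_{\le jn})=I(W^j;W^{<j}|\Theta)\le c_0.$$
Hence $h(Y|X)\ge\sum_jh(Y^j|X^j,\phi_j)-c_0r$. If the $X^j$ are independent, also $h(Y)\ge\sum_jh(Y^j|\phi_j)-c_0r$.

Subtracting these bounds compares $I(X;Y)$ with $\sum_jI(X^j;Y^j|\phi_j)$, from above for all inputs and from below for independent windows. The total power constraint and (A.3) finish the proof. ∎

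## Appendix B: Proof of Theorem 2

Fix $L>0$, set $n=\lceil L/\sigma\rceil$, and let $\sigma\to0$. Constants may depend on $L$ until the last subsection. In finite-dimensional formulas, $S$, $\Lambda$ and $R$ mean $S_n$, $\Lambda_n$ and $S_n+K$. The operators $\mathbf S$ and $\mathbf R$ act pointwise on $L^2([0,1];\mathcal H)$.

### A. Gaussian Limits of Quadratic Statistics

Knowing $\phi$, the receiver can multiply $Y_i$ by $H(\phi+i\alpha)^{-1}$. We may thus write $Y=G(X+W)$, where $G$ has diagonal blocks $H(\phi+i\alpha)^{-1}H(\theta_i)$.

Let $w_n$ interpolate linearly the values $\sqrt n\,\Gamma^{-1/2}\delta_i$ at the points $i/n$. All moments of $\|w_n\|_\infty$ are bounded. By Donsker's theorem, $w_n$ converges in law to $L$ times a standard Brownian motion, whose Karhunen–Loève expansion is
$$w=\sum_{k\ge1}\sqrt{t_k}\,\beta_ke_k,\qquad t_k=\frac{L^2}{\pi^2(k-1/2)^2}.$$
Here the $\beta_k\sim\mathcal N(0,I_d)$ are independent, and $e_k(s)=\sqrt2\sin(\pi(k-\frac12)s)$.

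Write $A[w]=\sum_aw_aA_a$, and similarly $\dot K[w]$ and $\dot R[w]$. Taylor's theorem gives, in operator norm,
$$\sqrt n\,(G-I)=A[w_n]+o_P(1),\qquad \sqrt n\,(GK_\Theta G^T-K)=\dot K[w_n]+o_P(1). \tag{B.1}$$
Both left sides have norm at most $c\|w_n\|_\infty$. Terms linear in $\delta$ have mean zero, so
$$\big\|\mathbb E[G^TMG\,|\,\phi]-M\big\|\le c\|M\|/n,\qquad \big\|\mathbb E[GK_\Theta G^T|\phi]-K\big\|\le c/n. \tag{B.2}$$

Call a sequence of random vectors $x\in\mathbb R^{bn}$ *$\Sigma$-regular* if $n^{-1}x^TMx\to\tau(M\Sigma)$ in probability for every $M\in\tilde{\mathcal A}$.

**Lemma B.1.** *Let $\Sigma,Z\in\mathcal A$ be positive semidefinite, and let $x$ be $\Sigma$-regular. Given $x$, let $z$ be Gaussian with mean $n^{-1/2}(A+o(1))x$ and covariance $Z+n^{-1/2}(\dot Z+o(1))$. Here $A,\dot Z\in\tilde{\mathcal A}$ and the errors are in operator norm. For $N,M\in\tilde{\mathcal A}$ with $M$ symmetric, put*
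$$\zeta_n(N,M)=n^{-1/2}\big(z^TNx+z^TMz-\operatorname{tr}MZ\big).$$
*The conditional law of any finite set of these statistics converges weakly, in probability, to a Gaussian law with*
$$\text{mean }\ \tau(A^TN\Sigma)+\tau(M\dot Z),\qquad \text{variance }\ \tau(N^TZN\Sigma)+2\tau(MZMZ).$$

*Proof:* The first two conditional cumulants converge by regularity. For $p\ge3$, the $p$th cumulant of this Gaussian quadratic polynomial is at most $p!\,c^pn^{1-p/2}(1+|x|^2/n)$ in absolute value. Apply the Cramér–Wold device. ∎

We also use the lemma when $(A,\dot Z)$ depends linearly on tight parameters on which we condition, such as $w_n$. This is valid because the convergence is uniform on compact parameter sets.

Take $Z=K$ and $\Sigma=S$, and use the limiting variance as a squared norm on pairs $(N,M)$. The limit $\zeta$ is then white Gaussian noise shifted by the score
$$s=\big(K^{-1}A,\ \tfrac12K^{-1}\dot ZK^{-1}\big),\qquad \|s\|^2=\tau(A^TK^{-1}AS)+\tfrac12\tau\big((K^{-1}\dot Z)^2\big).$$
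By the Cameron–Martin formula, its divergence from unshifted noise is $\|s\|^2/2$. The finite-dimensional Gaussian formula gives the same limit:
$$D\big(P_{z|x}\,\|\,\mathcal N(0,K)\big)\to\tfrac12\|s\|^2. \tag{B.3}$$
In each application below, the moment bounds on the parameters make this divergence uniformly integrable, so its expectation converges too. For the perturbation (B.1), the score $s[w]$ satisfies $\|s[w]\|^2=\int_0^1w^TJ_cw$.

For symmetric $M$, define
$$U_x(M)=n^{-1/2}(x^TMx-\operatorname{tr}MS),\qquad U_Y(M)=n^{-1/2}(Y^TMY-\operatorname{tr}MR).$$
With $z=Y-x$ we have
$$U_Y(M)=U_x(M)+\zeta_n(2M,M). \tag{B.4}$$
The last term has limiting mean $\langle M,AS+SA^T+\dot Z\rangle$ and limiting covariance $\mathbf R-\mathbf S$. The random functional $\langle\cdot,\dot R[w]\rangle$ is Gaussian, with covariance $\tilde{\mathbf V}=\bigoplus_kt_k\mathbf V$ in the basis $(e_k)$.

### B. Decomposition of the Mutual Information

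Let
$$\mathcal D_n=\mathbb E\,D\big(P_{Y|\phi}\|\mathcal N(0,R)\big),\qquad \Xi=n\,\mathbb E[G^TR^{-1}G-R^{-1}].$$
By (B.2), $\|\Xi\|\le c$. Start from
$$I(X;Y|\phi)=h(Y|\phi)-h(Y|X,\delta,\phi)-I(\delta;Y|X,\phi),$$
$$h(Y|\phi)=\tfrac12\mathbb E\big[\log\det(2\pi R)+Y^TR^{-1}Y\big]-\mathcal D_n.$$
Every phase is uniform, so $\mathbb E\log|\det G|=0$. Substituting $\mathbb ER^{-1}=\lambda_nI-\Lambda$ gives the exact identity
$$\Omega_n(X)=\varepsilon_n-\mathcal D_n-\tfrac12\mathbb EX^T\Lambda X-I(\delta;Y|X,\phi)+\tfrac1{2n}\mathbb E\big[X^T\Xi X-\operatorname{tr}\Xi S\big]. \tag{B.5}$$
The term $\varepsilon_n$ does not depend on the input:
$$\varepsilon_n=\mathbb E\,D\big(\mathcal N(0,G(S+K_\Theta)G^T)\,\|\,\mathcal N(0,R)\big)+\tfrac12\mathbb E\log\frac{\det(S+K_\Theta)}{\det(S+K)}-\tfrac12\mathbb E\log\frac{\det K_\Theta}{\det K}.$$

By (B.1), its first term tends to $\frac12\mathbb E\int w^TJ_yw$. For the other two, let $S'\in\{0,S\}$ and expand $\log\det(S'+K_\Theta)$ to second order in $\delta$. The linear term has mean zero, and the remainder has mean $O(n^{-1/2})$. Given $\phi$, the mean of the quadratic term tends to
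$$\frac{L^2}4\sum_a\lim_n n^{-1}\partial_a^2\log\det(S'+K).$$
This is a bounded limit of derivatives of periodic functions, so it averages to zero over $\phi$. Therefore
$$\varepsilon_n\to\sum_k\frac{t_k}2\,\mathbb E\operatorname{tr}J_y. \tag{B.6}$$

**Lemma B.2.** *If $X$ is $S$-regular and $|X|^2/n$ is uniformly integrable, then*
$$I(\delta;Y|X,\phi)\to\sum_k\Psi_c(t_k),\qquad \Psi_c(t):=\tfrac12\mathbb E\log\det(I+tJ_c).$$

*Proof:* Fix $\phi$ and put $z=Y-X$. Let $\zeta_n$ list the statistics of Lemma B.1 over a countable dense set of pairs. Then $(w_n,\zeta_n)$ converges in law to $(w,\zeta)$, and $I(w;\zeta)=\frac12\sum_k\log\det(I+t_kJ_c)$.

For the lower bound, use $I(\delta;Y|X)=I(\delta;X,Y)\ge I(w_n;\zeta_n)$ and (F2). For the upper bound, write
$$I(\delta;Y|X)=\mathbb E\,D\big(P_{z|X,\delta}\|\mathcal N(0,K)\big)-D\big(P_{X,z}\|P_X\times\mathcal N(0,K)\big).$$
The first term tends to $\frac12\mathbb E\|s[w]\|^2$. By data processing and (F2), the lower limit of the second is at least the divergence of $\zeta$ from unshifted noise. That divergence is $\frac12\mathbb E\|s[w]\|^2-I(w;\zeta)$.

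The first term is bounded uniformly in $\phi$, so we may average over $\phi$. ∎

For a HS operator $\Delta\succeq-\mathbf S$ on $\mathcal H$, put
$$g(t,\Delta)=\tfrac t2\,\mathbb E\operatorname{tr}J_y-\mathbb E\,\Phi(\Delta+t\mathbf V).$$
The nonzero eigenvalues of $\mathbf R^{-1/2}\mathbf V\mathbf R^{-1/2}$ are those of $J_y$. Hence (6) reads $\Psi(t)=\sup\{g(t,\Delta)-\ell(\Delta)/2\}$.

We record two consequences of the min–max principle. First,
$$g(t,\Delta)\le g(t,0)=\Psi_G(t):=\tfrac12\mathbb E\log\det(I+tJ_y)\qquad\text{if }\Delta\succeq0.$$
Second, $\mathbf R+\Delta+t\mathbf V\succeq t\mathbf V$ always holds. Each eigenvalue $x>1$ of $tJ_y$ therefore contributes at least $(x-1-\log x)/2$ to $\Phi$. Thus
$$g(t,\Delta)\le\bar\Psi(t):=\mathbb E\operatorname{tr}\psi(tJ_y),\qquad \psi(x)=\begin{cases}x/2,&x\le1,\\(1+\log x)/2,&x>1.\end{cases}$$
In particular, $\Psi_G\le\Psi\le\bar\Psi$.

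### C. The Converse

Take any sequence of inputs for which $\Omega_n(X)$ is bounded below, and pass to a subsequence that attains its upper limit.

*1) Compactness.* Apply (F1) to a small multiple of $|Y|^2$. This gives $\mathbb E|X|^2\le c\,\mathbb E|Y|^2\le c(n+\mathcal D_n)$. By (B.5),
$$\mathcal D_n+\tfrac12\mathbb EX^T\Lambda X\le c+c\,\mathcal D_n/n.$$
Hence $\mathcal D_n$, $\mathbb EX^T\Lambda X$ and $\mathbb E|X|^2/n$ are bounded.

Next apply (F1) to a small multiple of $|Y^TMY-\operatorname{tr}MR|/\|M\|_F$, whose exponential moment under $\mathcal N(0,R)$ is bounded. Conditioning on $(X,\phi)$, and using Jensen's inequality and (B.2), we obtain
$$\mathbb E\big|X^TMX-\operatorname{tr}MS\big|\le c\|M\|_F\qquad\text{for every symmetric matrix }M. \tag{B.7}$$

Thus Lemma B.2 applies, and the last term of (B.5) vanishes. By (B.7) and separability, along a further subsequence $U_X$ converges in law to a random linear functional $u$. Let $\ell^*$ be the lower limit of $\mathbb EX^T\Lambda X$ along this subsequence.

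*2) The output divergence.* By Lemma B.1 and (B.4), for each $\phi$ the functional $U_Y$ converges to the sum of $u$ and an independent $\mathcal N(0,\mathbf R-\mathbf S+\tilde{\mathbf V})$ functional. When $Y\sim\mathcal N(0,R)$, it converges to $\mathcal N(0,\mathbf R)$.

Apply data processing, (F2), Fatou's lemma in $\phi$, and (F3). They show that $u$ has second-moment operator $\mathbf S+\Delta$, with $\Delta$ HS and independent of $\phi$, and that
$$\liminf\mathcal D_n\ge\sum_k\mathbb E\,\Phi(\Delta_k+t_k\mathbf V).$$
Here $\Delta_k\succeq-\mathbf S$ is the $k$th diagonal block of $\Delta$ in the basis $(e_k)$. Consequently,
$$\limsup\Omega_n(X)\le\sum_kg(t_k,\Delta_k)-\frac{\ell^*}2-\sum_k\Psi_c(t_k). \tag{B.8}$$
The first sum is always at most $\sum_k\bar\Psi(t_k)$.

If $X$ is Gaussian, (B.7) gives $\|\mathbb EXX^T-S\|_F\le c$. Its mean is then bounded, and its covariance is within $O(1)$ of $S$ in Frobenius norm. The cumulant computation of Lemma B.1 shows that $u$ has covariance $\mathbf S$, so $\Delta\succeq0$. The first sum in (B.8) is then at most $\sum_k\Psi_G(t_k)$.

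*3) The cost of unused frequencies.* For each $k\le k_0$, take a finite family $(B_{kj})_j\subset\mathcal M$ whose $[\cdot,\cdot]$-Gram matrix is at most $I$. With $M_{kj}=\operatorname{sym}(\Lambda B_{kj})$, we claim that
$$\sum_{k\le k_0}\sum_j\langle M_{kj},\Delta_kM_{kj}\rangle\le\ell^*. \tag{B.9}$$

By continuity we may assume that $B_{kj}\in\mathcal A$ and that the Gram matrices are strictly below $I$. By regularity, the vectors $n^{-1/2}\Lambda^{1/2}(e_kB_{kj})X$ have Gram matrix at most $I$ with probability tending to one. Since $S\Lambda=0$, their inner products with $\Lambda^{1/2}X$ equal $U_X(\operatorname{sym}(\Lambda e_kB_{kj}))$.

Bessel's inequality bounds the sum of the squares of these inner products by $X^T\Lambda X$. Fatou's lemma and $\mathbf SM_{kj}=0$ now give (B.9).

*4) Approximation by admissible operators.* Assume the condition of part (i). Let $E_\varepsilon$ and $F_\varepsilon$ be the stationary spectral projections onto $\{S\ge\varepsilon\}$ and $\{\Lambda\ge\varepsilon\}$. Their limits $E$ and $F$ as $\varepsilon\to0$ satisfy $E+F=I$.

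Every element $BF$ has $[BF,BF]=0$. Applying (B.9) to arbitrarily large multiples of it, and using $\mathbf S+\Delta_k\succeq0$, gives $\Delta_k\operatorname{sym}(\Lambda BF)=0$. These elements are dense in $F\mathcal HF$, so $\Delta_k$ vanishes there. The orthogonal complement of $F\mathcal HF$ is the closure of the increasing union of the spaces
$$\mathcal H_\varepsilon=E_\varepsilon\mathcal HE_\varepsilon\oplus\operatorname{sym}(F_\varepsilon\mathcal ME_\varepsilon).$$

Choose a basis $(N_i)$ of $E_\varepsilon\mathcal HE_\varepsilon$ orthonormal for $\langle\cdot,\mathbf S\cdot\rangle$, and a basis $(B_j)$ of $F_\varepsilon\mathcal ME_\varepsilon$ orthonormal for $[\cdot,\cdot]$. On these spaces both forms are equivalent to the original inner product. By (5), the operators
$$\Pi_p=\sum_{i\le p}(\mathbf SN_i)\otimes N_i+\sum_{j\le p}(B_jS+SB_j^T)\otimes\operatorname{sym}(\Lambda B_j)$$
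converge strongly to the orthogonal projection onto $\mathcal H_\varepsilon$. Moreover,
$$\Pi_p\mathbf S\Pi_p^*=\sum_{i\le p}\mathbf SN_i\otimes\mathbf SN_i\preceq\mathbf S.$$

Each $\mathbf SN_i$ equals $BS+SB^T$ with $B=SN_i$, and this $B$ satisfies $\Lambda B=0$. Hence $\Pi_p\Delta_k\Pi_p^*$ is admissible, and (B.9) gives
$$\sum_{k\le k_0}\ell(\Pi_p\Delta_k\Pi_p^*)\le\ell^*.$$

As $p\to\infty$ and then $\varepsilon\to0$, these operators converge to $\Delta_k$ in HS norm. By continuity of $g$,
$$\sum_{k\le k_0}g(t_k,\Delta_k)-\frac{\ell^*}2\le\sum_{k\le k_0}\Psi(t_k).$$
The remaining terms are at most $ct_k$. Letting $k_0\to\infty$ in (B.8) yields
$$\limsup\Omega_n(X)\le\sum_k\big[\Psi(t_k)-\Psi_c(t_k)\big].$$

### D. Achievability

This subsection does not use the condition of part (i). Choose a nearly optimal admissible $\Delta_k$ for each $k\le k_0$, and set $\Delta_k=0$ otherwise. Write
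$$\Delta=\bigoplus_k\Delta_k=\sum_{j,l}\gamma_{jl}\,v_j\otimes v_l,\qquad v_j=B_jS+SB_j^T,$$
with $B_j\in L^2([0,1];\mathcal M)$ and linearly independent $v_j$.

*1) Shaping in the limit.* Let $u_0\sim\mathcal N(0,\mathbf S)$, and let $(v_j^*)$ be the dual basis of $(v_j)$ in its span. Let $\chi_j$ be $u_0(v_j^*)$ minus its conditional mean given $\{u_0(M):M\perp v_l\text{ for all }l\}$.

Then $u_0-\sum_j\chi_j\langle v_j,\cdot\rangle$ is independent of $\chi$. The covariance $\Upsilon$ of $\chi$ satisfies
$$y^T\Upsilon y=\inf\{\langle M,\mathbf SM\rangle:\ \langle M,v_j\rangle=y_j\text{ for all }j\}.$$
Therefore $\Delta\succeq-\mathbf S$ implies $\gamma+\Upsilon\succeq0$. By (5), $\Upsilon$ also annihilates the matrix $([B_j,B_l])$.

Let $\eta\sim\mathcal N(0,\gamma+\Upsilon)$ be independent of $u_0$. Put $\omega=\eta-\chi$ and $B_\omega=\sum_j\omega_jB_j$. Then $u_0+\sum_j\omega_j\langle v_j,\cdot\rangle$ is Gaussian with covariance $\mathbf S+\Delta$, and
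$$\mathbb E[B_\omega,B_\omega]=\sum_k\ell(\Delta_k).$$

Approximate each $\chi_j$ in mean square by $u_0(N_j)$, with $N_j\in\tilde{\mathcal A}$ symmetric, and approximate each $B_j$ by an element of $\tilde{\mathcal A}$. The cost changes arbitrarily little. The covariance becomes $\mathbf S+\Delta'$, with $\Delta'$ arbitrarily close to $\Delta$ in HS norm.

*2) The input.* Let $X_0\sim\mathcal N(0,S_n)$ be independent of $\eta$, and set
$$\omega_j=\eta_j-U_{X_0}(N_j),\qquad X=a_n\big(I+n^{-1/2}B_\omega\big)X_0. \tag{B.10}$$
The vector $\omega$ is centered and has bounded moments, so $\mathbb E|(I+n^{-1/2}B_\omega)X_0|^2=bnP+O(1)$. We can thus choose $a_n=1+O(1/n)$ such that $\mathbb E|X|^2=bnP$.

This input satisfies the hypotheses of Lemma B.2. Since $\Lambda X_0=0$, we also have $\mathbb EX^T\Lambda X\to\mathbb E[B_\omega,B_\omega]$.

*3) The output divergence.* Fix $\phi$ and consider three laws of $(\delta,\eta,X_0,Y)$:

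- $\mathsf P$ is the actual law.
- $\mathsf Q$ has $Y=X_0+W_0$, with an independent $W_0\sim\mathcal N(0,K)$.
- $\tilde{\mathsf P}$ draws $Y$ from $\mathsf P_Y$, and the other variables from $\mathsf Q$ given $Y$.

Then $\mathsf Q_Y=\mathcal N(0,R)$, and the chain rule gives
$$D(\mathsf P_Y\|\mathsf Q_Y)=D(\mathsf P\|\mathsf Q)-D(\mathsf P\|\tilde{\mathsf P}). \tag{B.11}$$

Apply Lemma B.1 with $x=X_0$ and $z=Y-X_0$. Under $\mathsf P$, its parameters are $A=A[w]+B_\omega$ and $\dot Z=\dot K[w]$. Under $\mathsf Q$, they are zero. The list $(w_n,\eta,U_{X_0},\zeta_n,U_Y)$, taken over countable dense sets, therefore has limit laws $\mathsf P^\infty$ and $\mathsf Q^\infty$. By (B.3),
$$D(\mathsf P\|\mathsf Q)\to D(\mathsf P^\infty\|\mathsf Q^\infty).$$
By (B.4), $U_Y$ has law $\mathcal N(0,\mathbf R+\Delta'+\tilde{\mathbf V})$ under $\mathsf P^\infty$, and law $\mathcal N(0,\mathbf R)$ under $\mathsf Q^\infty$.

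Under both $\mathsf Q$ and $\tilde{\mathsf P}$, the vector $z'=X_0-SR^{-1}Y$ is $\mathcal N(0,S-SR^{-1}S)$ and independent of $(Y,\delta,\eta)$. Under both laws $Y$ is $R$-regular, because $U_Y$ converges in law.

Each quadratic statistic in our list equals some $U_Y(M')$ plus a statistic of Lemma B.1 for the pair $(x,z)=(Y,z')$. Add these countably many $U_Y(M')$ to the list. By Lemma B.1, the statistics of $(Y,z')$ have the same Gaussian limit under $\mathsf Q$ and $\tilde{\mathsf P}$, independent of $(U_Y,w,\eta)$.

The limit $\tilde{\mathsf P}^\infty$ therefore draws $U_Y$ from $\mathsf P^\infty$, and everything else from $\mathsf Q^\infty$ given $U_Y$. Apply data processing and (F2) to the last term of (B.11), and then the chain rule to the limit laws:
$$\limsup D(\mathsf P_Y\|\mathsf Q_Y)\le D(\mathsf P^\infty\|\mathsf Q^\infty)-D(\mathsf P^\infty\|\tilde{\mathsf P}^\infty)=\Phi(\Delta'+\tilde{\mathbf V}).$$

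Since $D(\mathsf P\|\mathsf Q)$ is bounded uniformly in $\phi$, we obtain $\limsup\mathcal D_n\le\mathbb E\,\Phi(\Delta'+\tilde{\mathbf V})$. Insert this in (B.5), remove the approximations, and let $k_0\to\infty$. This gives
$$\liminf\ \sup_{\mathbb E|X|^2=bnP}\Omega_n(X)\ge\sum_k\big[\Psi(t_k)-\Psi_c(t_k)\big].$$
The choice $X=X_0$ gives the same bound for Gaussian inputs, with $\Psi_G$ in place of $\Psi$.

### E. Completion of the Proof

*Parts (i) and (ii).* Each function $\Psi_*\in\{\Psi,\Psi_G,\bar\Psi,\Psi_c\}$ is nondecreasing and lies between $0$ and $c\log(1+t)$. Its Riemann sums therefore converge:
$$\frac1L\sum_k\Psi_*(t_k)\to\frac1\pi\int_0^\infty\Psi_*(x^{-2})\,dx\qquad(L\to\infty).$$
Direct integration gives the values $j_y/2$, $2j_y/\pi$ and $j_c/2$ for $\Psi_G$, $\bar\Psi$ and $\Psi_c$, respectively.

Divide Lemma A.1 by $\sigma n\to L$, and insert the bounds of Subsections C and D. The constant in that lemma does not depend on $L$, so its error $c\log(2+L)/L$ vanishes as $L\to\infty$. This proves (i) and (ii), and with them the limit in Theorem 1.

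*Part (iii).* We have $\mathbf S\mathbf R^{-1}\dot R_a=SR^{-1}\dot R_aR^{-1}S$. By the hypothesis and continuity in $\phi$, there is $v=\mathbf SN$ with $\langle v,\mathbf R^{-1}\dot R_a\rangle\ne0$ on a set of positive measure. For small $\varepsilon>0$, the operator $-\varepsilon\,v\otimes v$ is admissible and has zero cost. For every $t>0$,
$$\frac{d}{d\varepsilon}\,g(t,-\varepsilon\,v\otimes v)\Big|_{\varepsilon=0}=\tfrac12\,\mathbb E\big\langle v,\big[\mathbf R^{-1}-(\mathbf R+t\mathbf V)^{-1}\big]v\big\rangle>0.$$
Hence $\Psi(t)>\Psi_G(t)$ for all $t>0$, which proves (iii).

*Part (iv).* Let $J_\Delta$ be the matrix with entries $\langle\dot R_a,(\mathbf R+\Delta)^{-1}\dot R_{a'}\rangle$. For admissible $\Delta$,
$$g(t,\Delta)=\tfrac12\mathbb E\log\det(I+tJ_\Delta)-\mathbb E\,\Phi(\Delta),\qquad J_\Delta\preceq J_{-\mathbf S}\preceq J_c.$$
The last inequality is the Cauchy–Schwarz inequality for the pair $(2M,M)$ and the score. Thus $\Psi\le\Psi_c$.

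Suppose that $\operatorname{tr}J_y=\operatorname{tr}J_c$ at some $\phi$. Then $J_y=J_{-\mathbf S}=J_c$, which forces $\mathbf S\mathbf R^{-1}\dot R_a=0$ for every $a$. If $S(f)$ is nonsingular almost everywhere, $\mathbf S$ is injective. So $\dot R_a=0$, and $J_c=J_y=0$ at that $\phi$.

Consequently, $j_c>0$ implies $\mathbb E\operatorname{tr}J_y<\mathbb E\operatorname{tr}J_c$. Since $\Psi(t)\le\frac t2\mathbb E\operatorname{tr}J_y$, we have $\Psi(t)<\Psi_c(t)$ for small $t>0$. Hence $\kappa>0$. ∎
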